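\documentclass[preprint,11pt]{elsarticle}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\wt}{{\rhd}}
\newcommand{\bt}{{\blacktriangleright}}
\newcommand{\tw}{{\lhd}}
\newcommand{\tb}{{\blacktriangleleft}}
\newcommand{\bbox}{\blacksquare}
\newcommand{\rN}{\mathrel{N}}
\newcommand{\rM}{\mathrel{M}}
\newcommand{\et}{\ \&\ }
\newenvironment{corrtable}
 {\begin{center}\small\renewcommand{\arraystretch}{1.2}%
  \setlength{\tabcolsep}{4pt}%
  \begin{tabular}{rll@{\qquad}l}\hline & & Condition & Axiom\\ \hline}
 {\\ \hline\end{tabular}\end{center}}
\newenvironment{unfolded}
 {\begin{center}\renewcommand{\arraystretch}{1.4}%
  \begin{tabular}{rl@{\qquad\quad}rl}}
 {\end{tabular}\end{center}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
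\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{Obligations and permissions, by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the modal characterization of conditions on
subordination, precontact and dual precontact relations due to De Domenico,
Farjami, Manoorkar, Palmigiano, Panettiere and Wang. Each axiom is unfolded
into an inequality between meets and joins, from which its first-order
condition can be read. The proof uses only the denseness and compactness of
canonical extensions; adjunction, normality and complete distributivity are
not needed. Several hypotheses are weakened, and three items which fail as
printed are corrected.
\end{abstract}

\begin{keyword}
input/output logic\sep subordination algebras\sep precontact algebras\sep
slanted algebras\sep canonical extensions
\MSC 03G25 \sep 03G10
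\end{keyword}

\end{frontmatter}

\section{Introduction}

The present paper simplifies the proof of the main result of \cite{OPA}, which
belongs to a programme, begun in \cite{wollic}, relating {\em input/output
logic} to {\em subordination algebras}.

In {\em input/output logic} \cite{MT00,MT03}, conditional obligations and
permissions are binary relations on formulas, classified by the rules under
which they are closed. {\em Subordination algebras} \cite{BBSV} and their
variants are the algebraic counterparts of these relations. Each relation on
an algebra $A$ gives rise to modal operators with values in the canonical
extension $A^\delta$ \cite{DHS}, and so to a {\em slanted algebra} \cite{DP}.
The characterization theorem \cite[Propositions 5.1 and 5.3--5.6]{OPA}, which
extends \cite[Proposition 3.7]{wollic}, matches a long list of first-order
conditions on the relations with modal axioms on the slanted algebras.

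The proof in \cite{OPA} derives each item by its own chain of equivalences,
often introducing and then eliminating variables for closed and open elements.
Besides approximation lemmas for each operator, it draws on the normality of
the operators, on the theorem that extensions of normal operators preserve or
reverse arbitrary joins or meets \cite[Lemma 3.5]{DP}, on the lifting of
adjunctions to $A^\delta$, and on the complete distributivity of $A^\delta$
for distributive $A$. In \cite{corr}, this method is developed into a
correspondence algorithm for an infinite class of axioms. That algorithm rests
on the same preservation theorem, and is set in bounded lattices, whereas much
of the characterization theorem concerns posets and semilattices.

Here we replace these tools by one observation. With one exception, the
operations in the axioms need only be moved past meets and joins of {\em
directed subsets of $A$}, and for this monotonicity or antitonicity is enough
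(Lemma \ref{lem:unfold}). For instance, $\wt a$ is the join of an ideal $I$ of
$A$, so $\wt\wt a=\bigwedge_{x\in I}\wt x$ over any poset. Once an axiom is
unfolded in this way, its meets and joins are the quantifiers of the
corresponding condition, and most items take one line. The exception,
(ALT), yields to the same lemma applied to an auxiliary filter.

The order theory we use is standard. Lemma \ref{lem:unfold} is a form of two
facts from \cite{GH} (see \cite{DGP} for posets): the $\sigma$- and
$\pi$-extensions of a monotone map agree on closed and open elements, and
canonical extensions obey a restricted distributive law. Parts of our three
lemmas also occur in \cite[Propositions 2.6 and 2.7, Lemma 4.7]{OPA}, and
computing modal terms through filters and ideals goes back to
\cite{GM,Celani}. Our contribution is to show that these facts, which we prove
in full, suffice for the whole theorem. Every item is obtained under the
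hypotheses of \cite{OPA} or weaker ones, except for three which are false as
printed. For these we prove corrected statements and give counterexamples to
the printed ones (Remark \ref{rem:corr}).

\paragraph{Structure of the paper} Section \ref{sec:prelim} fixes the
definitions. Section \ref{sec:unfold} proves the three lemmas and explains how
an unfolded axiom is read. Section \ref{sec:char} states and proves the
characterization theorem, and Section \ref{sec:concl} discusses the scope of
the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Canonical extensions}

Let $A$ be a poset. Directed sets are nonempty by convention. A {\em filter}
is a down-directed up-set, and an {\em ideal} is an up-directed down-set.

\begin{definition}
Let $A^\delta$ be a complete lattice containing $A$ as a subposet. Meets of
down-directed subsets of $A$ are called {\em closed}, and joins of up-directed
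subsets of $A$ are called {\em open}. We call $A^\delta$ the {\em canonical
extension} of $A$ if it has the following properties.
\begin{enumerate}
\item {\em Denseness:} each element is a join of closed elements and a meet of
open elements.
\item {\em Compactness:} if $X\subseteq A$ is down-directed, $Y\subseteq A$ is
up-directed and $\bigwedge X\leq\bigvee Y$, then $x\leq y$ for some $x\in X$
and $y\in Y$.
\end{enumerate}
\end{definition}

Every poset has a canonical extension, unique up to isomorphism over $A$
\cite[Section 2]{DGP}. Throughout, $a,b,c,x,y,z$ range over $A$, while $h,k$
range over closed elements and $o,p$ over open elements. Elements of $A$ are
both closed and open. By compactness, $\{a\mid k\leq a\}$ is a filter with
meet $k$, and $\{a\mid a\leq o\}$ is an ideal with join $o$. By denseness, a
top or bottom of $A$ is also one of $A^\delta$.

A monotone map $f$ from $A$ to a complete lattice has the monotone extension
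\begin{equation}\label{eq:ext}
f^\sigma(u):=\bigvee_{k\leq u}\ \bigwedge_{k\leq a}f(a)\qquad(u\in A^\delta).
\end{equation}
The definition of $A^\delta$ is self-dual, so \eqref{eq:ext} can also be
applied after reversing orders. Reversing the order of both the domain and the
codomain defines $f^\pi$ for monotone $f$. For antitone $f$, reversing only
that of the domain defines $f^\sigma$, and reversing only that of the codomain
defines $f^\pi$. We call all these maps {\em extensions} of $f$.

If $A$ is a Heyting algebra ($a\wedge c\leq b$ iff $c\leq a\to b$) or a
co-Heyting algebra ($a-b\leq c$ iff $a\leq b\vee c$), we need only the
following values of the usual extensions $\to^\pi$ and $-^\sigma$:
\begin{equation}\label{eq:imp}
k\to o:=\bigvee\{a\to b\mid k\leq a,\ b\leq o\},\qquad
k-o:=\bigwedge\{a-b\mid k\leq a,\ b\leq o\}.
\end{equation}

\subsection{Relational algebras and their slanted algebras}\label{ssec:rel}

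The {\em rows} of a relation $R$ on $A$ are the sets $\{x\mid aRx\}$, and its
{\em columns} are the sets $\{x\mid xRa\}$. We compose from left to right:
$a(R\circ S)c$ iff $aRb$ and $bSc$ for some $b$. The next definition condenses
those of \cite[Sections 3 and 4]{OPA}. We write $N$ for the {\em complement}
of a precontact relation $\mathcal{C}$, and $M$ for the complement of a dual
precontact relation $\mathcal{D}$.

\begin{definition}
For any poset $A$,
\begin{enumerate}
\item $(A,\prec)$ is a {\em monotone proto-subordination algebra} if the rows
of $\prec$ are filters and its columns are ideals. We put
$\Diamond a:=\bigwedge_{a\prec x}x$ and $\bbox a:=\bigvee_{x\prec a}x$.
\item $(A,\mathcal{C})$ is an {\em antitone proto-precontact algebra} if the
rows and columns of $N$ are ideals. We put $\wt a:=\bigvee_{aNx}x$ and
$\bt a:=\bigvee_{xNa}x$.
\item $(A,\mathcal{D})$ is an {\em antitone dual proto-precontact algebra} if
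the rows and columns of $M$ are filters. We put $\tw a:=\bigwedge_{aMx}x$ and
$\tb a:=\bigwedge_{xMa}x$.
\end{enumerate}
\end{definition}

Subordination, precontact and dual precontact algebras are special cases.
Since rows and columns are up-sets or down-sets, the maps
$\Diamond,\bbox:A\to A^\delta$ are monotone, the other four are antitone, and
compactness gives
\begin{equation}\label{eq:atom}
\begin{array}{ccccc}
\Diamond a\leq b&\text{iff}&a\prec b&\text{iff}&a\leq\bbox b,\\
b\leq\wt a&\text{iff}&a\rN b&\text{iff}&a\leq\bt b,\\
\tw a\leq b&\text{iff}&a\rM b&\text{iff}&\tb b\leq a.
\end{array}
\end{equation}
The poset $A$ with these maps is the associated {\em slanted algebra}. An
axiom is {\em valid} in it if it holds in $A^\delta$ for all values {\em in
$A$} of its variables, the operators being interpreted as $\Diamond^\sigma$,
$\bbox^\pi$, $\wt^\pi$, $\bt^\pi$, $\tw^\sigma$, $\tb^\sigma$. An antitone map
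$\neg:A\to A$ may be interpreted by either of its extensions. We omit the
superscripts.

These definitions have three symmetries, which also respect the extensions.
Reversing both $\leq$ and $\prec$ exchanges $\Diamond$ and $\bbox$. Replacing
$N$ by $N^{-1}$ exchanges $\wt$ and $\bt$. Reversing $\leq$ turns
$M,\tw,\tb$ into $N,\wt,\bt$.

\section{Unfolding terms in slanted algebras}\label{sec:unfold}

\begin{lemma}\label{lem:unfold}
For any down-directed $X\subseteq A$ and any up-directed $Y\subseteq A$,
\begin{enumerate}
\item if $f$ is an extension of a monotone map, or is $w\wedge(\cdot)$ or
$w\vee(\cdot)$ for some $w\in A^\delta$, then
$f(\bigwedge X)=\bigwedge f[X]$ and $f(\bigvee Y)=\bigvee f[Y]$;
\item if $f$ is an extension of an antitone map, then
$f(\bigwedge X)=\bigvee f[X]$ and $f(\bigvee Y)=\bigwedge f[Y]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to reversing orders, $f$ is given by \eqref{eq:ext} or is
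$w\wedge(\cdot)$. By monotonicity, it is enough to show that
$\bigwedge f[X]\leq f(\bigwedge X)$ and $f(\bigvee Y)\leq\bigvee f[Y]$. By
compactness, each $a\geq\bigwedge X$ is above some $x\in X$, and each
$k\leq\bigvee Y$ is below some $y\in Y$. So in the first case
\[\textstyle
\bigwedge f[X]\leq\bigwedge_{\bigwedge X\leq a}f(a)\leq f(\bigwedge X),\qquad
f(\bigvee Y)=\bigvee_{k\leq\bigvee Y}\bigwedge_{k\leq a}f(a)\leq\bigvee f[Y].
\]
In the second case, the claim on meets is trivial. The claim on joins follows
by denseness, as each $k\leq w\wedge\bigvee Y$ is below $w\wedge y$ for some
$y\in Y$.
\end{proof}

\begin{lemma}\label{lem:exists}
For any down-directed set $K$ of closed elements, $\bigwedge K\leq o$ iff
$k\leq o$ for some $k\in K$. Dually, for any up-directed set $O$ of open
elements, $k\leq\bigvee O$ iff $k\leq o$ for some $o\in O$.
\end{lemma}
\begin{proof}
The set $\bigcup_{k\in K}\{a\mid k\leq a\}$ is a directed union of filters,
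hence a filter, and its meet is $\bigwedge K$. Apply compactness to it.
\end{proof}

\begin{lemma}\label{lem:open}
For any poset $A$,
\begin{enumerate}
\item $o\wedge p=\bigvee\{x\mid x\leq o,\ x\leq p\}$ and
$h\vee k=\bigwedge\{x\mid h\leq x,\ k\leq x\}$. In particular, the binary
meets and joins which exist in $A$ agree with those of $A^\delta$;
\item if $A$ is a Heyting algebra, then $k\to o$ is open, and $y\leq k\to o$
iff $x\wedge y\leq o$ for some $x\geq k$;
\item if $A$ is a co-Heyting algebra, then $k-o$ is closed, and $k-o\leq y$
iff $k\leq x\vee y$ for some $x\leq o$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $k\leq o\wedge p$, then by compactness the filter $\{x\mid k\leq x\}$
has a member below $o$ and a member below $p$, hence a member below both.
Denseness gives the first identity, and the second is dual.

2. The join in \eqref{eq:imp} is up-directed, hence open. By compactness,
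$y\leq k\to o$ iff $y\leq x\to b$, i.e.\ $x\wedge y\leq b$, for some $x\geq k$
and $b\leq o$. One can always take $b=x\wedge y$. Item 3 is dual.
\end{proof}

To {\em unfold} an axiom, we replace modal operators by their defining meets
and joins, starting from the inside, and move these outwards by Lemma
\ref{lem:unfold}. The resulting inequality is {\em read} in three steps, each
of which is an equivalence.
\begin{enumerate}
\item Outermost joins on the left and meets on the right become universal
quantifiers.
\item A remaining meet on the left or join on the right becomes an existential
quantifier, by Lemma \ref{lem:exists}.
\item The remaining operators are removed by \eqref{eq:atom}.
\end{enumerate}
In the unfoldings below, the sets to which the two lemmas are applied are
directed because they are monotone images of a filter, of an ideal, or of a
product of two filters or two ideals.

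For example, let $A$ be a $\wedge$-semilattice. Then
$\Diamond a\wedge\Diamond b$ is the meet of the down-directed subset
$\{x\wedge y\mid a\prec x,\ b\prec y\}$ of $A$. Hence
$\Diamond(\Diamond a\wedge\Diamond b)\leq\Diamond(a\wedge b)$ unfolds to
\begin{equation}\label{eq:example}
\textstyle\bigwedge_{a\prec x,\ b\prec y}\Diamond(x\wedge y)\ \leq\
\bigwedge_{a\wedge b\prec z}z,
\end{equation}
which reads: whenever $a\wedge b\prec z$, there are $x,y$ with $a\prec x$,
$b\prec y$ and $x\wedge y\prec z$.

\section{Modal characterizations of relational algebras}\label{sec:char}

The five propositions of this section correspond, in order, to
\cite[Propositions 5.1 and 5.3--5.6]{OPA}. Each item of a table asserts that
the condition holds for all values of its free variables iff the axiom is
valid. Where several entries are separated by semicolons, each of them alone
is equivalent to each of the others. An item is asserted whenever it makes
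sense. That is, $A$ must have the bounds occurring in the item and the lattice
operations occurring in its {\em condition}, and must be a Heyting
(resp.\ co-Heyting) algebra if $\to$ (resp.\ $-$) occurs in the item.

\begin{proposition}\label{prop:sub}
For any monotone proto-subordination algebra $(A,\prec)$, the following
equivalences hold. Here $\neg:A\to A$ is any antitone map, and {\rm(S9)} is
the condition
\[\exists y(y\prec b\et z\prec a\vee y)\ \Leftrightarrow\
\exists x\exists y(x\prec a\et y\prec b\et z\leq x\vee y).\]
{\upshape
\begin{corrtable}
1.& &${\prec}\subseteq{\leq}$&$a\leq\Diamond a$;\ \ $\bbox a\leq a$\\
2.& &${\leq}\subseteq{\prec}$&$\Diamond a\leq a$;\ \ $a\leq\bbox a$\\
3.&(T)&$a\prec x\prec z\Rightarrow a\prec z$
  &$\Diamond a\leq\Diamond\Diamond a$\\
4.&(D)&$a\prec z\Rightarrow\exists x(a\prec x\prec z)$
  &$\Diamond\Diamond a\leq\Diamond a$\\
5.&(CT)&$a\prec x\et a\wedge x\prec z\Rightarrow a\prec z$
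  &$\Diamond a\leq\Diamond(a\wedge\Diamond a)$\\
6.&(DCT)&$x\prec a\et z\prec a\vee x\Rightarrow z\prec a$
  &$\bbox(a\vee\bbox a)\leq\bbox a$\\
7.&(SL2)&$a\wedge b\prec z\Rightarrow
   \exists x\exists y(a\prec x\et b\prec y\et x\wedge y\prec z)$
  &$\Diamond(\Diamond a\wedge\Diamond b)\leq\Diamond(a\wedge b)$\\
8.&(SL1)&$z\prec a\vee b\Rightarrow
   \exists x\exists y(x\prec a\et y\prec b\et z\prec x\vee y)$
  &$\bbox(a\vee b)\leq\bbox(\bbox a\vee\bbox b)$\\
9.&(S9$\Rightarrow$)&the left-to-right half of (S9)
  &$\bbox(a\vee\bbox b)\leq\bbox a\vee\bbox b$\\
10.&(S9$\Leftarrow$)&the right-to-left half of (S9)
  &$\bbox a\vee\bbox b\leq\bbox(a\vee\bbox b)$\\
11.&(S6)&$a\prec x\Rightarrow\neg x\prec\neg a$
  &$\neg\Diamond a\leq\bbox\neg a$;\ \ $\Diamond\neg a\leq\neg\bbox a$
\end{corrtable}}
\noindent If moreover $\neg\neg a=a$ for all $a$, then {\rm(S6)} is equivalent
to each of $\neg\Diamond a=\bbox\neg a$ and $\Diamond\neg a=\neg\bbox a$, and
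implies $\bbox a=\neg\Diamond\neg a$ and $\Diamond a=\neg\bbox\neg a$.
\end{proposition}
\begin{proof}
Item 7 is \eqref{eq:example}. The (first) axioms of the following items unfold
as shown, and each unfolding reads as the stated condition.
\begin{unfolded}
1.&$a\leq\bigwedge_{a\prec x}x$&
3.&$\Diamond a\leq\bigwedge_{a\prec x}\bigwedge_{x\prec z}z$\\
2.&$\Diamond a\leq\bigwedge_{a\leq x}x$&
4.&$\bigwedge_{a\prec x}\Diamond x\leq\bigwedge_{a\prec z}z$\\
5.&$\Diamond a\leq\bigwedge_{a\prec x}\bigwedge_{a\wedge x\prec z}z$&
11.&$\bigvee_{a\prec x}\neg x\leq\bbox\neg a$
\end{unfolded}
For 9 and 10, both
$\bbox(a\vee\bbox b)=\bigvee_{y\prec b}\bbox(a\vee y)$ and
$\bbox a\vee\bbox b=\bigvee_{x\prec a,\ y\prec b}(x\vee y)$ are joins of
elements of $A$. By Lemma \ref{lem:exists}, the two sides of (S9) say that $z$
is below the first and below the second, respectively. Reversing $\leq$ and
$\prec$ yields 6 from 5, 8 from 7, and the second axioms of 1, 2 and 11 from
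the first.

If $\neg$ is involutive, (S6) gives
$\{\neg x\mid a\prec x\}=\{y\mid y\prec\neg a\}$. Taking joins, we get
$\neg\Diamond a=\bbox\neg a$, and dually $\Diamond\neg a=\neg\bbox a$.
Conversely, each of these identities implies (S6) by 11. Substituting $\neg a$
for $a$ in them gives the last claim.
\end{proof}

\begin{remark}\label{rem:corr}
Three items of \cite[Proposition 5.1]{OPA} have been corrected above.

Item 2(ii) there concerns (SL2), which is printed with $x\prec a$ and
$y\prec b$ in place of $a\prec x$ and $b\prec y$. This is a misprint, since
the proof in \cite{OPA} arrives at the condition in our item 7. To see that
the printed version fails, let $g$ send the elements of the chain $0<1<2<3$ to
$0,2,3,3$, and let $a\prec b$ iff $g(a)\leq b$, so that $\Diamond=g$. The
printed condition holds with $x=y=0$, but the axiom fails at $a=b=1$.

Items 4 and 5 there state that (S6) is equivalent to the {\em identity}
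$\neg\Diamond a=\bbox\neg a$ if $\neg a\leq b\Leftrightarrow\neg b\leq a$
holds, and to the {\em identity} $\Diamond\neg a=\neg\bbox a$ if
$a\leq\neg b\Leftrightarrow b\leq\neg a$ holds. Take $A=\{0<1\}$ and
${\prec}=A\times A$. Then $\Diamond$ is constantly $0$, $\bbox$ is constantly
$1$, and (S6) holds for every $\neg$. The constant negation $0$ refutes the
first statement, and the constant negation $1$ refutes the second. Our item 11
does apply under either hypothesis, since each makes $\neg$ antitone: under
the first, $a\leq b$ gives $\neg\neg a\leq a\leq b$ and so
$\neg b\leq\neg a$, and the second is dual. The identities are recovered for
involutive negations, which is the setting of \cite[Proposition 3.7]{wollic}.
\end{remark}

\begin{proposition}\label{prop:con}
For any antitone proto-precontact algebra $(A,\mathcal{C})$, the following
equivalences hold. In 10 and 11, $A$ is assumed to be a distributive lattice.
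In 5--8, any inclusion $R\subseteq S$ may be replaced by the equivalent
$R^{-1}\subseteq S^{-1}$.
{\upshape
\begin{corrtable}
1.& &$N\subseteq{\leq}$;\ \ $N\subseteq{\geq}$
  &$\wt a\leq a$;\ \ $\bt a\leq a$\\
2.& &${\leq}\subseteq N$;\ \ ${\geq}\subseteq N$
  &$a\leq\wt a$;\ \ $a\leq\bt a$\\
3.&(NS)&$x\rN x\Rightarrow x\leq\bot$&$a\wedge\wt a\leq\bot$\\
4.&(SFN)&$\exists x(a\rN x\et\top\leq a\vee x)$&$\top\leq a\vee\wt a$\\
5.& &$N^{-1}\circ N\subseteq N$;
  &$\wt a\leq\wt\wt a$;\ \ $\wt a\leq\bt\wt a$;\\
  & &$N\circ N^{-1}\subseteq N$
  &$\bt a\leq\bt\bt a$;\ \ $\bt a\leq\wt\bt a$\\
6.& &$N\circ N\subseteq N$&$\wt a\leq\wt\bt a$;\ \ $\bt a\leq\bt\wt a$\\
7.& &$N\circ N\subseteq N^{-1}$&$\wt a\leq\bt\bt a$;\ \ $\bt a\leq\wt\wt a$\\
8.& &$N\subseteq N^{-1}$&$\wt a\leq\bt a$;\ \ $a\leq\wt\wt a$;\\
  & & &$\bt a\leq\wt a$;\ \ $a\leq\bt\bt a$\\
9.&(CMO)&$a\rN x\et a\rN y\Rightarrow(a\wedge y)\rN x$
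  &$\wt a\leq\wt(a\wedge\wt a)$\\
10.&(ALT)$^{\wt}$&$a\rN b\Rightarrow
   \exists x\exists y(a\rN x\et b\rN y\et\top\leq x\vee y)$
  &$\top\leq\wt a\vee\wt\wt a$\\
11.&(ALT)$^{\bt}$&$b\rN a\Rightarrow
   \exists x\exists y(x\rN a\et y\rN b\et\top\leq x\vee y)$
  &$\top\leq\bt a\vee\bt\bt a$\\
12.&$(\vee\wedge)$&$(a\vee b)\rN x\et a\rN(b\wedge x)\Rightarrow
   (a\wedge x)\rN b$
  &$\wt(a\vee b)\wedge(b\to\wt a)\leq a\to\bt b$
\end{corrtable}}
\end{proposition}
\begin{proof}
1. The axioms read as $N\subseteq{\geq}$ and $N\subseteq{\leq}$, respectively.
Suppose $N\subseteq{\leq}$ and $a\rN b$, and pick $c$ with $b\rN c$. Then
$a\leq b\leq c$, so $b\rN a$, and so $b\leq a$. Thus $N\subseteq{\geq}$. The
converse follows on replacing $N$ by $N^{-1}$.

2. Rows and columns being down-sets, all four entries say that $N$ is
reflexive.

3. By Lemma \ref{lem:open}.1, the axiom says that $x\leq a$ and $a\rN x$ imply
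$x\leq\bot$. For a given $x$, such an $a$ exists iff $x\rN x$.

4. The axiom unfolds to $\top\leq\bigvee_{aNx}(a\vee x)$.

5--7. Write $\wt_N:=\wt$ and $\wt_{N^{-1}}:=\bt$. For
$R,S,T\in\{N,N^{-1}\}$, the axiom $\wt_Ra\leq\wt_T\wt_Sa$ unfolds to
$\bigvee_{aRx}x\leq\bigwedge_{aSy}\wt_Ty$, which reads as
$S^{-1}\circ R\subseteq T$. This covers all eight axioms. It remains to
compare the two conditions in 5. Rows and columns being nonempty, both
composites are reflexive. So either condition makes $N$ reflexive, hence
symmetric, and then the two composites coincide.

8. The first two axioms unfold to $\bigvee_{aNx}x\leq\bt a$ and
$a\leq\bigwedge_{aNx}\wt x$, and both read as $a\rN x\Rightarrow x\rN a$. For
the other two, replace $N$ by $N^{-1}$.

9. Both entries always hold, since columns are down-sets and $\wt$ is
antitone.

10. Unfolding $\wt a\vee\wt b=\bigvee_{aNx,\ bNy}(x\vee y)$ shows that the
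conclusion of (ALT)$^{\wt}$ says $\top\leq\wt a\vee\wt b$. As
$\wt\wt a=\bigwedge_{aNb}\wt b$, the axiom implies the condition. Conversely,
fix $a$ and let
\[F:=\{y\mid x\vee y=\top\text{ for some $x$ with }a\rN x\}.\]
This set contains $\top$. It is closed under $\wedge$, because
$x\vee y=\top=x'\vee y'$ implies $(x\vee x')\vee(y\wedge y')=\top$ by
distributivity, and rows are closed under $\vee$. By (ALT)$^{\wt}$, each
$\wt b$ with $a\rN b$ is above a member of $F$. Hence
$\bigwedge F\leq\wt\wt a$, and Lemma \ref{lem:unfold} gives
\[\textstyle\wt a\vee\wt\wt a\ \geq\ \wt a\vee\bigwedge F\ =\
\bigwedge_{y\in F}(\wt a\vee y)\ =\ \top.\]
Item 11 is item 10 for $N^{-1}$.

12. By Lemma \ref{lem:open}, the left-hand side is the join of all $x$ with
$(a\vee b)\rN x$ and $a\rN(b\wedge x)$, and $x\leq a\to\bt b$ iff
$(a\wedge x)\rN b$.
\end{proof}

\begin{proposition}\label{prop:dual}
For any antitone dual proto-precontact algebra $(A,\mathcal{D})$, items 1--11
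of Proposition \ref{prop:con} hold after replacing $N,\wt,\bt$ by
$M,\tw,\tb$ and exchanging $\leq$ with $\geq$, $\wedge$ with $\vee$, and
$\bot$ with $\top$.\footnote{This turns (NS), (SFN) and (CMO) into the
conditions called (SR), (SFN)$^{\tw}$ and (CMO)$^{\tw}$ in \cite{OPA}. The
conditions (ALT)$^{\tw}$ and (ALT)$^{\tb}$ are not spelled out there; we take
them to be the translations of (ALT)$^{\wt}$ and (ALT)$^{\bt}$.}
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:con} to the order dual of $A$.
\end{proof}

The lemmas of Section \ref{sec:unfold} do not depend on which relation an
operator comes from, so they apply equally when $A$ carries several relations.

\begin{proposition}\label{prop:bi}
For any monotone proto-subordination algebras $(A,\prec_1)$ and
$(A,\prec_2)$, the following equivalences hold.
{\upshape
\begin{corrtable}
1.& &${\prec_1}\subseteq{\prec_2}$&$\Diamond_2a\leq\Diamond_1a$\\
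2.& &${\prec_2}\circ{\prec_1}\subseteq{\leq}$&$\bbox_2a\leq\Diamond_1a$\\
3.&(P1)&$z\prec_1a\vee b\et a\prec_2x\Rightarrow
   \exists y(y\prec_1b\et z\leq x\vee y)$
  &$\bbox_1(a\vee b)\leq\Diamond_2a\vee\bbox_1b$\\
4.&(P2)&$a\wedge b\prec_2z\et x\prec_1a\Rightarrow
   \exists y(b\prec_2y\et x\wedge y\leq z)$
  &$\bbox_1a\wedge\Diamond_2b\leq\Diamond_2(a\wedge b)$\\
5.& &${\prec_2}\circ{\prec_1}\subseteq{\prec_1}\circ{\prec_2}$
  &$\Diamond_1\bbox_2a\leq\bbox_2\Diamond_1a$\\
6.& &${\prec_1}\circ{\prec_2}\subseteq{\prec_1}$
  &$\Diamond_1a\leq\Diamond_2\Diamond_1a$\\
7.& &$a\prec_1x\et a\prec_2x\Rightarrow x=\top$
  &$\Diamond_1a\vee\Diamond_2a=\top$\\
8.& &$\forall a(a\prec_1x)\Rightarrow\forall a(a\prec_2x)$
  &$\Diamond_2\top\leq\Diamond_1\top$\\
9.& &$z\prec_1x\prec_2\bot\Rightarrow z=\bot$&$\bbox_1\bbox_2\bot=\bot$
\end{corrtable}}
\end{proposition}
\begin{proof}
Item 4 follows from 3 by reversing $\leq$, $\prec_1$, $\prec_2$ and exchanging
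the indices. The other axioms unfold as follows, where 7 uses Lemma
\ref{lem:open}.1.
\begin{unfolded}
1.&$\Diamond_2a\leq\bigwedge_{a\prec_1x}x$&
6.&$\Diamond_1a\leq\bigwedge_{a\prec_1x}\bigwedge_{x\prec_2z}z$\\
2.&$\bigvee_{x\prec_2a}x\leq\bigwedge_{a\prec_1z}z$&
7.&$\top\leq\bigwedge_{a\prec_1x,\ a\prec_2x}x$\\
3.&$\bigvee_{z\prec_1a\vee b}z\leq
    \bigwedge_{a\prec_2x}\bigvee_{y\prec_1b}(x\vee y)$&
8.&$\Diamond_2\top\leq\bigwedge_{\top\prec_1x}x$\\
5.&$\bigvee_{x\prec_2a}\bigwedge_{x\prec_1y}y\leq
    \bigwedge_{a\prec_1z}\bbox_2z$&
9.&$\bigvee_{x\prec_2\bot}\bigvee_{z\prec_1x}z\leq\bot$
\end{unfolded}
Each reads as the stated condition. For 8, note that $\top\prec_ix$ iff
$a\prec_ix$ for all $a$.
\end{proof}

\begin{proposition}\label{prop:mixed}
For any poset $A$ and any relations $\prec$, $N$, $M$ on it as in Section
\ref{ssec:rel}, the following equivalences hold.
{\upshape
\begin{corrtable}
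1.&(INC)&$x\prec a\Rightarrow x\rN a$&$\bbox a\leq\bt a$\\
2.&(CT)$^{\wt}$&$a\prec x\et(a\wedge x)\rN z\Rightarrow a\rN z$
  &$\wt(a\wedge\Diamond a)\leq\wt a$\\
3.&(CS2)&$a\prec x\et a\rN(x\wedge y)\Rightarrow a\rN y$
  &$\Diamond a\to\wt a\leq\wt a$\\
4.&(CT)$^{\downarrow}$&$x\prec b\et x\rN(b\wedge c)\Rightarrow
   (x\wedge b)\rN c$
  &$\bbox b\wedge\bt(b\wedge c)\leq b\to\bt c$\\
5.&(CS1)&$a\rN x\et a\prec x\vee y\Rightarrow a\prec y$
  &$\Diamond a\leq\Diamond a-\wt a$\\
6.&(CT)$^{\tw}$&$a\rM x\et(x-a)\prec z\Rightarrow a\rM z$
  &$\tw a\leq\Diamond(\tw a-a)$
\end{corrtable}}
\noindent If $A$ has a top, as it does in {\rm\cite[Proposition 5.6]{OPA}},
then {\rm(INC)} is also equivalent to $\bbox a\leq\wt a$.
\end{proposition}
\begin{proof}
The axioms unfold as follows. Items 3--5 use Lemma \ref{lem:open}, and 6 uses
$\tw a-a=\bigwedge_{aMx}(x-a)$, which follows from \eqref{eq:imp} and
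\eqref{eq:atom}.
\begin{unfolded}
1.&$\bigvee_{x\prec a}x\leq\bt a$&
4.&$\bigvee_{x\prec b,\ xN(b\wedge c)}x\leq b\to\bt c$\\
2.&$\bigvee_{a\prec x}\bigvee_{(a\wedge x)Nz}z\leq\wt a$&
5.&$\Diamond a\leq\bigwedge_{aNx}\bigwedge_{a\prec x\vee y}y$\\
3.&$\bigvee_{a\prec x}\bigvee_{aN(x\wedge y)}y\leq\wt a$&
6.&$\tw a\leq\bigwedge_{aMx}\bigwedge_{(x-a)\prec z}z$
\end{unfolded}
Each reads as the stated condition. For 4, note that $x\leq b\to\bt c$ iff
$(x\wedge b)\rN c$, by Lemma \ref{lem:open}.2.

Finally, $\bbox a\leq\wt a$ reads as ${\prec}\subseteq N^{-1}$. If $A$ has a
top, then $\top\prec\top$. So each of ${\prec}\subseteq N$ and
${\prec}\subseteq N^{-1}$ implies $\top\rN\top$, i.e.\ $N=A\times A$, which in
turn implies both inclusions.
\end{proof}

\section{Conclusions}\label{sec:concl}

\paragraph{Contributions of the present paper} We have derived the
characterization theorem of \cite{OPA} from the definition of canonical
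extension, through three short lemmas. Since normality is never used, the
items stated in \cite{OPA} for (dual) precontact algebras and for algebras
with two relations hold for their monotone and antitone `proto' versions.
Apart from the (co-)Heyting items, distributivity is used only for (ALT). In
particular, (P1) and (P2) correspond to Dunn's axioms for positive modal logic
\cite{Dunn} over arbitrary $\vee$-semilattices and $\wedge$-semilattices,
respectively.

\paragraph{Infinite classes of axioms} Lemma \ref{lem:unfold} concerns
directed subsets of $A$ only. It does not unfold a term such as
$\Diamond\Diamond\bbox a$, where the outer operator meets a join of closed
elements. We therefore make no claim to reprove the general correspondence
theorem of \cite{corr}. It is natural to ask how much of that theorem extends
to posets by the present method.

\end{document}
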